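# A short proof of the Murakami–Tran expansion for surgeries on torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murakami and Tran expressed the first two asymptotic terms of the Witten–Reshetikhin–Turaev invariant at $e^{4\pi i/n}$ of a torus knot surgery through Chern–Simons invariants and Reidemeister torsions. We give a short real-variable proof. An elementary identity rewrites the triangular sum defining the invariant as a linearly weighted sum of complete Gauss sums. Gauss reciprocity and one-dimensional stationary phase then give both terms at once. We also correct three points in the original statement.

## 1. Introduction

Let $a,b$ be coprime positive integers, and let $p>ab$ be an integer coprime to $ab$. Let $X$ be the exterior of the $(a,b)$ torus knot, and $X_p$ the result of $p$-surgery on that knot. For odd $n\ge3$, let $\hat\tau_n$ be the Witten–Reshetikhin–Turaev invariant of $X_p$ at $e^{4\pi i/n}$. Its definition is recalled in (4). Put
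$$P=ab,\qquad r=p-P,\qquad E(z)=e^{\pi iz},\qquad \sqrt i=E(1/4).$$
Then $\gcd(r,P)=1$, and $a+b+P=(a+1)(b+1)-1$ is odd. All asymptotics are for odd $n\to\infty$ with $a,b,p$ fixed.

### The theorem

For integers $h,m$ put
$$T(h,m)=\frac{8}{\sqrt{Pr}}\sin\frac{\pi h}{r}\sin\frac{\pi m}{a}\sin\frac{\pi m}{b},\qquad Q(h,m)=-\frac{h^2}{4r}-\frac{m^2}{4P}.$$
When $h\equiv m\pmod 2$, put
$$Z(h,m)=(-1)^{(h-m)/2}\,T(h,m)\,E(nQ(h,m)).$$
Let
$$\mathcal D=\{(h,m):\ 0<h<r,\ \ 0<m<P,\ \ h\equiv m \bmod 2,\ \ a\nmid m,\ \ b\nmid m\}.$$
Define
$$\mathcal A_n=\sum_{\substack{(h,m)\in\mathcal D\\ h\text{ even},\ h/r>m/P}}Z(h,m)\ -\sum_{\substack{(h,m)\in\mathcal D\\ h\text{ odd},\ h/r<m/P}}Z(h,m),$$
$$\mathcal B_n=\sum_{0<l<p/2}T_l\,E\Big(-\frac{nl^2}{p}\Big),\qquad 
T_l=(-1)^l\,\frac{4\sin\frac{2\pi al}{p}\sin\frac{2\pi bl}{p}\sin\frac{2\pi l}{p}}{\sqrt p\,\sin\frac{2\pi Pl}{p}}.$$

**Theorem 1.**

(i) We have
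$$\hat\tau_n=\frac{(-1)^{p+1}}{8\pi}\,E\Big(\frac{n+1-np}{4}\Big)\Big(n^{3/2}\mathcal A_n-2\sqrt i\;n\,\mathcal B_n+O(n^{1/2})\Big).$$

(ii) For each $(h,m)\in\mathcal D$ there is an explicit irreducible representation $\rho_{h,m}\colon\pi_1X_p\to\mathrm{SL}_2(\mathbb C)$ with
$$\mathrm{CS}(\rho_{h,m})\equiv Q(h,m)\pmod{\mathbb Z},\qquad \mathrm{Tor}(\rho_{h,m})=\pm T(h,m)^{-2}.$$
For $0<l<p/2$, the diagonal representation $\sigma_l$ with meridian eigenvalues $E(\pm2l/p)$ has
$$\mathrm{CS}(\sigma_l)\equiv-l^2/p\pmod{\mathbb Z},\qquad \mathrm{Tor}(\sigma_l)=\pm T_l^{-2}.$$

Here CS is the Chern–Simons invariant and Tor is the homological adjoint Reidemeister torsion of $X_p$, in the conventions of [MT]. Theorem 1 is the main theorem of [MT], with the same hypotheses and error term and a simpler indexing. Section 5 translates it into their notation and explains the three corrections. Comparisons refer to the arXiv version of [MT].

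### Previous results

Murakami and Tran use Gaussian integrals, in the manner of Kashaev and Tirkkonen [KT], to write $\hat\tau_n$ as a difference of two double contour integrals. They split each into four parts by moving the contours, move the contours again in four of the eight parts, and collect cancellations. One unwanted term remains, and they remove it by a long four-case calculation with Gauss sums. The published paper has 105 pages. I know of no other proof of their theorem.

Earlier, Ohtsuki and Takata [OT] found the leading term at $e^{4\pi i/n}$ for another family of Seifert manifolds. At the standard root $e^{2\pi i/n}$, see [R, LR, H] for Seifert manifolds, [C] for torus knot surgeries, and [Mu] for negative definite plumbings. At other roots, Chung [Chu] studies certain Seifert manifolds through integral formulas, and Putrov and Singh [PS] treat Brieskorn homology spheres through Eichler integrals.

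### What is new

The new contribution is the proof of (i) in Sections 2 and 3. It uses no residues, double integrals or modular forms, and it does not split into cases by the parities of $a,b,p$. Its inputs are the colored Jones formula for torus knots, classical Gauss reciprocity, and one-variable Poisson summation.

The key step is identity (10), which reduces the problem to a one-variable sum with smooth amplitude. The stationary points of that sum give the irreducible representations, and its endpoint gives the abelian ones.

Gauss reciprocity and Poisson summation have long been used in this subject [J, R]. Linear weights like ours occur in limits of false theta functions [LZ]. The observation that color $n$ yields a vanishing sum is from the last section of [MT]. Part (ii) is a standard computation, which I include using essentially the same published facts as [MT]. No result of [MT] is assumed.

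## 2. Two classical lemmas

For $k\in\mathbb Z$ put $x_k=k/n-1/2$. For an integer $c\ge1$ and a trigonometric polynomial $w(x)=\sum_{\nu\in\mathbb Z}w_\nu E(2\nu x)$, put
$$w^{[c]}(x)=\sum_\nu w_\nu\,E\Big(-\frac{\nu^2}{cn}\Big)E(2\nu x).$$

**Lemma 2.** Let $u\in\mathbb Z$ and $\xi_j=(j+u/n)/c$. Then
$$\sum_{k\bmod n}E(cnx_k^2-2ux_k)\,w(x_k)=\sqrt{\frac{in}{c}}\sum_{j\bmod c}(-1)^jE(-cn\xi_j^2)\,w^{[c]}(\xi_j).\tag{1}$$

*Proof.* Gauss reciprocity [BEW, Theorem 1.2.2] states that, for an integer $d$ with $cn+d$ even,
$$\sum_{k\bmod n}E\Big(\frac{ck^2-dk}{n}\Big)=\sqrt{\frac{in}{c}}\sum_{j\bmod c}E\Big(-\frac{(d+2nj)^2}{4cn}\Big).$$
Take $d=cn+2u$ and multiply by $E(cn/4+u)$. Since $n$ is odd, this gives (1) for $w=1$. Replacing $u$ by $u-\nu$ gives it for $w=E(2\nu x)$. ∎

The second lemma is stationary phase for sums (van der Corput's method), with the endpoint term kept.

**Lemma 3.** Fix a real quadratic polynomial $\phi$ with leading coefficient $\kappa>0$, and $\psi\in C^\infty[0,1]$ with $\psi(1)=0$. Then
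$$\Sigma:=2\sum_{\substack{0<s<n\\ s\text{ odd}}}\psi(s/n)\,E(n\phi(s/n))=O(\sqrt n).$$
Suppose also that $\psi=\psi'=0$ at each endpoint of $[0,1]$ where $\phi'\in\mathbb Z$. For $m\in\mathbb Z$ define $t_m$ by $\phi'(t_m)=-m$. Then
$$\Sigma=\sqrt{\frac{in}{\kappa}}\sum_{0<t_m<1}(-1)^m\psi(t_m)E\big(n(\phi(t_m)+mt_m)\big)+\frac{i\,\psi(0)E(n\phi(0))}{\sin\pi\phi'(0)}+O(n^{-1/2}),\tag{2}$$
where the middle term is omitted if $\phi'(0)\in\mathbb Z$.

*Proof.* Put $\Phi_m(t)=\phi(t)+mt$. As a function of real $s$, extended by zero outside $[0,n]$, the summand is piecewise smooth and continuous at all odd integers. Poisson summation therefore gives
$$\Sigma=n\lim_{M\to\infty}\sum_{|m|\le M}(-1)^mK_m,\qquad K_m=\int_0^1\psi\,E(n\Phi_m)\,dt.$$
Whenever $\Phi_m'$ is nonzero at both endpoints, put
$$\beta_m=\Big[\frac{\psi\,E(n\Phi_m)}{\pi in\,\Phi_m'}\Big]_0^1=\frac{i\,\psi(0)E(n\phi(0))}{\pi n\,(\phi'(0)+m)}.$$
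If $t_m\notin[0,1]$, two integrations by parts give $K_m=\beta_m+O\big(n^{-2}(1+m^2)^{-1}\big)$, uniformly in $m$.

For the finitely many other $m$, write $\psi=\psi(t_m)+\chi\Phi_m'$ with $\chi$ smooth. Then
$$K_m=\psi(t_m)\int_0^1E(n\Phi_m)\,dt+\Big[\frac{\chi E(n\Phi_m)}{\pi in}\Big]_0^1-\frac1{\pi in}\int_0^1\chi'E(n\Phi_m)\,dt.\tag{3}$$
Fresnel integrals are bounded, so $K_m=O(n^{-1/2})$. Since the alternating series of the $\beta_m$ converges, this proves $\Sigma=O(\sqrt n)$.

The bound on $K_m$ holds for any smooth amplitude, in particular for $\chi'$. So the last term of (3) is $O(n^{-3/2})$. If $0<t_m<1$, evaluate the first integral of (3) over $\mathbb R$ and integrate its two tails by parts:
$$\int_0^1E(n\Phi_m)\,dt=\sqrt{\frac{i}{\kappa n}}\,E(n\Phi_m(t_m))+\Big[\frac{E(n\Phi_m)}{\pi in\,\Phi_m'}\Big]_0^1+O(n^{-2}).$$
Hence
$$K_m=\sqrt{\frac{i}{\kappa n}}\,\psi(t_m)E(n\Phi_m(t_m))+\beta_m+O(n^{-3/2}).$$
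If $t_m$ is an endpoint, the extra hypothesis gives $\psi(t_m)=\chi(t_m)=0$. Then $K_m=\beta_m+O(n^{-3/2})$, with $\psi/\Phi_m'$ read as $0$ at $t_m$.

If $\phi'(0)\in\mathbb Z$, every $\beta_m$ vanishes. Otherwise sum them using $\sum_m(-1)^m/(z+m)=\pi/\sin\pi z$. ∎

## 3. Proof of Theorem 1(i)

### Step 1. The invariant as a triangular sum

Put $\zeta=-E(1/n)$, so that $\zeta^n=1$ and $\zeta^{k^2}=E(nx_k^2-n/4)$. Let $J_k(q)\in\mathbb Z[q^{\pm1}]$ be the $k$-dimensional colored Jones polynomial of the knot, normalized to be $1$ for the unknot. The skein definition [L], with Kauffman variable $E(1/n)$, reads
$$\hat\tau_n=\frac{\sum_{k=1}^{n-1}\zeta^{p(k^2-1)}\sin^2(2\pi k/n)\,J_k(\zeta^4)}{\sum_{k=1}^{n-1}\zeta^{k^2-1}\sin^2(2\pi k/n)}.\tag{4}$$
By (1) with $c=1$, $u=0$ and $w=\sin^22\pi x$, the denominator is
$$\zeta^{-1}E\Big(-\frac n4\Big)\sqrt{in}\ \frac{1-E(-4/n)}2=E\Big(-\frac3n-\frac{n+1}4\Big)\sqrt n\,\sin\frac{2\pi}n.$$

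The torus knot formula [Mo, RJ] states that, for every $k\ge1$,
$$(q^{k/2}-q^{-k/2})J_k(q)=\sum_{\substack{|l|<k\\ k-l\text{ odd}}}q^{P(l^2-k^2+1)/4+bl/2}\big(q^{(al+1)/2}-q^{-(al+1)/2}\big).\tag{5}$$
Define
$$v(y)=\sin2\pi ay\,\sin2\pi by,\qquad v_n(y)=\tfrac12\big(E(-\tfrac2n)\cos2\pi(a-b)y-E(\tfrac2n)\cos2\pi(a+b)y\big).$$
Their Fourier coefficients differ by $O(1/n)$. Define also
$$f(k)=E(rnx_k^2)\sin2\pi x_k,\qquad g(l)=E(Pnx_l^2)\,v_n(x_l),\qquad I(k)=\sum_{\substack{|l|<k\\ k-l\text{ odd}}}g(l).$$
Both $f$ and $g$ have period $n$. The function $f$ is odd and $g$ is even.

Put $q^{1/2}=\zeta^2$ in (5) and average the terms $l$ and $-l$. This gives
$$\sin\frac{2\pi k}{n}\,J_k(\zeta^4)=i(-1)^{a+b}E\Big(-\frac{Pn}4\Big)\zeta^{-P(k^2-1)}I(k).\tag{6}$$
Substitute (6) in (4). Since $\zeta^{rk^2}\sin(2\pi k/n)=-E(-rn/4)f(k)$ and $a+b+P$ is odd,
$$\hat\tau_n=\frac{i(-1)^pE\big(\frac{3-r}n+\frac{n+1-np}4\big)}{\sqrt n\,\sin(2\pi/n)}\,S,\qquad S=\sum_{k=1}^{n-1}f(k)I(k).$$
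The sequences $\mathcal A_n$ and $\mathcal B_n$ are bounded, so it suffices to prove
$$S=\frac{in}4\,\mathcal A_n-\frac i2\sqrt{in}\;\mathcal B_n+O(1).\tag{7}$$

We record two vanishing sums. At $k=n$ the left side of (6) is zero, and $l$ runs through all residues modulo $n$. Hence
$$\sum_{l\bmod n}g(l)=0.\tag{8}$$
Apply (1) to this sum, with $c=P$ and $u=0$. Since $(a\pm b)^2=a^2+b^2\pm2P$, we have $v_n^{[P]}=E\big(-\frac{a^2+b^2}{Pn}\big)\,v$. Therefore
$$\sum_{j\bmod P}(-1)^jE(-nj^2/P)\,v(j/P)=0.$$
The summand is even in $j$ and vanishes when $P\mid2j$. Writing $m=2j$, we obtain
$$\sum_{m:\,(h,m)\in\mathcal D}Z(h,m)=0\qquad\text{for every even }h.\tag{9}$$

### Step 2. Completing the inner sum

For $0<k<n$ we claim that
$$I(k)=\sum_{\substack{0<s<2n\\ s\text{ odd}}}\Big(1-\frac sn\Big)g(k-s).\tag{10}$$
Put $l=k-s$. It runs through all residues modulo $n$, and its weight is $1+l/n-k/n$. By (8) we may drop the constant $-k/n$. Now split the range at $l=-k$, a value excluded by parity.

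- On $-k<l<k$ the terms $(l/n)g(l)$ cancel in pairs, leaving $I(k)$.
- On $k-2n<l<-k$ the reflection $l\mapsto-2n-l$ preserves $g$ and negates $1+l/n$, so this part is zero.

This proves (10).

The function $C(s)=\sum_{k\bmod n}f(k)g(k-s)$ is odd and has period $n$. Insert (10) in $S$ and pair $s$ with $2n-s$:
$$S=2\sum_{\substack{0<s<n\\ s\text{ odd}}}\Big(1-\frac sn\Big)C(s).\tag{11}$$

### Step 3. Reciprocity and stationary phase

Put $t=s/n$ and $w(x)=\sin(2\pi x)\,v_n(x-t)$. By (1) with $c=p$ and $u=Ps$,
$$C(s)=E(Pnt^2)\sum_{k\bmod n}E(pnx_k^2-2Psx_k)\,w(x_k)=\sqrt{\frac{in}p}\sum_{-p/2<j\le p/2}(-1)^jE(n\phi_j(t))\,w^{[p]}(\xi_j).$$
Here and below
$$\xi_j=\frac{j+Pt}p,\qquad \eta_j=\xi_j-t=\frac{j-rt}p,\qquad \phi_j(t)=Pt^2-p\xi_j^2.$$
The phase $\phi_j$ has leading coefficient $\kappa=Pr/p$, and
$$\phi_j'=-2P\eta_j,\qquad r\xi_j+P\eta_j=j,\qquad \phi_j+2P\eta_jt=-r\xi_j^2-P\eta_j^2.\tag{12}$$

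The difference $w^{[p]}(\xi_j)-\sin(2\pi\xi_j)v(\eta_j)$ is a linear combination of the fixed functions $E\big(\pm2\xi_j+2(\pm a\pm b)\eta_j\big)$ of $t$. Its coefficients are $O(1/n)$ and do not depend on $t$. By the first part of Lemma 3, it contributes $\sqrt n\cdot O(1/n)\cdot O(\sqrt n)=O(1)$ to (11). Thus
$$S=\sqrt{\frac{in}p}\sum_{-p/2<j\le p/2}(-1)^j\,\Sigma_j+O(1),$$
where $\Sigma_j$ is the sum in Lemma 3 with phase $\phi_j$ and amplitude
$$\psi_j(t)=(1-t)\sin(2\pi\xi_j)\,v(\eta_j).$$

We check the endpoint hypothesis of Lemma 3. At $t=0$ or $t=1$ we have $p\eta_j\in\mathbb Z$. If also $2P\eta_j\in\mathbb Z$, then $2\eta_j\in\mathbb Z$ because $\gcd(p,P)=1$. At such a point $v$ has a double zero. So (2) applies, and its error term contributes $O(1)$ to $S$.

*The endpoint terms.* At $t=0$ we have $\xi_j=\eta_j=j/p$ and $\phi_j=-j^2/p$. Pairing $j$ with $-j$, these terms contribute
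$$-i\sqrt{\frac{in}p}\sum_{0<|j|<p/2}(-1)^j\,\frac{\sin(2\pi j/p)\,v(j/p)}{\sin(2\pi Pj/p)}\,E\Big(-\frac{nj^2}p\Big)=-\frac i2\sqrt{in}\;\mathcal B_n.$$

*The stationary terms.* By (12), the equation $\phi_j'=-m$ says that
$$(\xi_j,\eta_j)=\Big(\frac h{2r},\frac m{2P}\Big),\qquad h=2j-m.$$
There $\phi_j+mt=Q(h,m)$ and $(-1)^{j+m}=(-1)^{(h-m)/2}$. Changing $j$ by $p$ changes $(h,m)$ by $(2r,2P)$. So these terms contribute $\frac{in}8W$, where
$$W=\sum(1-t)\,Z(h,m),\qquad t=\frac h{2r}-\frac m{2P}.$$
This sum runs over all pairs with $h\equiv m \pmod 2$ and $0<t<1$, taken modulo $(2r,2P)$. It remains to show that $W=2\mathcal A_n$.

### Step 4. Collecting the stationary terms

Put $\varepsilon=(-1)^h$. Since $n$ is odd, the definition of $Z$ gives
$$Z(h,-m)=Z(h+2r,m)=Z(h,m+2P)=\varepsilon Z(h,m),\qquad Z(-h,-m)=-Z(h,m).$$
Use the coordinates $(\xi,\eta)=(h/2r,\,m/2P)$. The strip $0<\xi-\eta<1$, taken modulo $(1,1)$, is a fundamental domain for $\mathbb Z^2$ up to its boundary.

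Every point where $Z\ne0$ is congruent modulo $\mathbb Z^2$ to exactly one point $(\pm\xi,\pm\eta)$ with $(h,m)\in\mathcal D$. For such $(h,m)$ we have $0<\xi,\eta<\frac12$, and $\xi\neq\eta$ because $\gcd(r,P)=1$. The four corresponding points of the strip are as follows.

| Case | Point | Weight $1-t$ | Value of $Z$ divided by $Z(h,m)$ |
|---|---|---|---|
| always | $(\xi,-\eta)$ | $1-\xi-\eta$ | $\varepsilon$ |
| always | $(1-\xi,\eta)$ | $\xi+\eta$ | $-1$ |
| $\xi>\eta$ | $(\xi,\eta)$ | $1-\xi+\eta$ | $1$ |
| $\xi>\eta$ | $(1-\xi,-\eta)$ | $\xi-\eta$ | $-\varepsilon$ |
| $\xi<\eta$ | $(1+\xi,\eta)$ | $\eta-\xi$ | $\varepsilon$ |
| $\xi<\eta$ | $(-\xi,-\eta)$ | $1+\xi-\eta$ | $-1$ |

Adding the four contributions gives
$$W=\sum_{(h,m)\in\mathcal D}\big(\varepsilon+\operatorname{sgn}(\xi-\eta)-2(1+\varepsilon)\xi\big)\,Z(h,m).$$
The term $2(1+\varepsilon)\xi$ depends only on $h$ and vanishes for odd $h$, so it contributes nothing by (9). The remaining weight is $2$ if $h$ is even and $\xi>\eta$, is $-2$ if $h$ is odd and $\xi<\eta$, and is $0$ otherwise. Hence $W=2\mathcal A_n$. This proves (7), and with it Theorem 1(i). ∎

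## 4. Proof of Theorem 1(ii)

**Representations.** Choose integers $c,d$ with $ad-bc=1$. The knot group is $\langle x,y\mid x^a=y^b\rangle$, with meridian $\mu=x^{-c}y^d$ and longitude $\lambda=x^a\mu^{-P}$. The surgery kills $\gamma=\mu^p\lambda=x^a\mu^r$.

For $(h,m)\in\mathcal D$ and $z\in\mathbb C$, set
$$R_z(x)=\begin{pmatrix}E(m/a)&z\\0&E(-m/a)\end{pmatrix},\qquad R_z(y)=\begin{pmatrix}E(m/b)&0\\z&E(-m/b)\end{pmatrix}.$$
Each matrix has distinct eigenvalues, so $R_z(x)^a=R_z(y)^b=(-1)^m$. Thus $R_z$ is a representation of the knot group, and
$$\operatorname{tr}R_z(\mu)=2\cos\frac{\pi m}P-z^2\,\frac{\sin(\pi cm/a)\sin(\pi dm/b)}{\sin(\pi m/a)\sin(\pi m/b)}.$$
The coefficient of $z^2$ is nonzero, so we can choose $z_0$ making this trace $2\cos(\pi h/r)$. Then $R_{z_0}(\gamma)=(-1)^{m+h}=1$. We define $\rho_{h,m}=R_{z_0}$.

If $\rho_{h,m}$ were reducible, the eigenvalue $E(h/r)$ of $\mu$ would be a $2P$-th root of unity. This is impossible because $r\nmid hP$.

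**Chern–Simons invariants.** We use the Kirk–Klassen formula [KK, Theorem 4.2 and p. 354], with the sign convention of [MT]. Take a piecewise smooth path of representations of $\pi_1X$ that are diagonalizable on $\partial X$, and suppose both endpoints kill $\gamma$. Let $E(2\theta)$ and $E(2\alpha)$ be the eigenvalues of $\mu$ and $\gamma$ on a continuously chosen common eigenvector. Then CS changes along the path by $-2\int\theta\,d\alpha$ modulo $\mathbb Z$.

Start at the trivial representation. Along diagonal representations $\alpha=p\theta$, which gives $\mathrm{CS}(\sigma_l)\equiv-l^2/p$.

To reach $\rho_{h,m}$, follow the diagonal representations to $R_0$, where $\theta=m/2P$. Then follow $R_z$ along the segment from $0$ to $z_0$. On this segment $\operatorname{tr}R_z(\mu)$ stays in $(-2,2)$, we have $d\alpha=r\,d\theta$, and $\theta$ ends at $h/2r$. Hence
$$\mathrm{CS}(\rho_{h,m})\equiv-p\Big(\frac m{2P}\Big)^2-r\Big(\frac h{2r}\Big)^2+r\Big(\frac m{2P}\Big)^2=Q(h,m).$$

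**Irreducible torsion.** Let $\rho$ be irreducible, with $\operatorname{tr}\rho(x)=2\cos\theta_1$ and $\operatorname{tr}\rho(y)=2\cos\theta_2$. In the homological convention, Dubois's formula [D, §6.2] for the torsion of $X$ relative to $\lambda$ is
$$\mathrm{Tor}_\lambda(X;\rho)=\pm\frac{P^2}{16\sin^2\theta_1\sin^2\theta_2}.$$
Let $u_\gamma,u_\lambda$ be logarithms of the eigenvalues of $\gamma,\lambda$, viewed as functions on the character curve near $\rho$. Suppose that $\rho(\gamma)=1$, $\operatorname{tr}\rho(\mu)\ne\pm2$ and $du_\gamma/du_\lambda\neq0$. Porti's change-of-curve and surgery formulas [Po, Chapter 4] then give
$$\mathrm{Tor}(\rho)=\pm\frac{du_\gamma}{du_\lambda}\cdot\frac{\mathrm{Tor}_\lambda(X;\rho)}{(\operatorname{tr}\rho(\mu))^2-4}.$$
Near $\rho_{h,m}$ the element $x^a$ maps to $\pm1$, so $du_\gamma/du_\lambda=-r/P$. Therefore $\mathrm{Tor}(\rho_{h,m})=\pm T(h,m)^{-2}$.

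**Abelian torsion.** Put $\omega=E(4l/p)$, and note that $\omega^P\ne1$. The adjoint of $\sigma_l$ is the sum of the three characters sending $\mu$ to $1$, $\omega$ and $\bar\omega$. With integral bases of $H_0$ and $H_3$, the trivial character contributes $\pm|H_1(X_p)|=\pm p$.

By Milnor's theorem and the gluing formula [Mi, T], the character $\omega$ contributes $\Delta(\omega)/(\omega-1)^2$, up to sign and a power of $\omega$. Here
$$\Delta(\omega)=\frac{(\omega^P-1)(\omega-1)}{(\omega^a-1)(\omega^b-1)}$$
is the Alexander polynomial. The character $\bar\omega$ contributes the complex conjugate. Thus
$$\mathrm{Tor}(\sigma_l)=\pm p\,\Big|\frac{\omega^P-1}{(\omega^a-1)(\omega^b-1)(\omega-1)}\Big|^2=\pm T_l^{-2}.\qquad∎$$

## 5. The theorem in the notation of Murakami and Tran

We recall their definitions. Take $b$ odd, and let
$$\mathcal H=\{(h,k,l):\ 0<h<r,\ \ 0<k<a,\ \ 0<l<b,\ \ h\equiv k\equiv l\bmod2\}.$$
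For a triple in $\mathcal H$, their irreducible representation $\tilde\rho_{h,k,l}$ has traces $2\cos\frac{\pi h}r$, $2\cos\frac{\pi k}a$, $2\cos\frac{\pi l}b$ on $\mu$, $x$, $y$.

Let $\Gamma_\pm\in(0,P)$ be congruent to $k$ modulo $a$ and to $\pm l$ modulo $b$. Put $M_\pm=\Gamma_\pm$ if $\Gamma_\pm+P+h$ is even, and $M_\pm=P-\Gamma_\pm$ otherwise. Their coefficients are
$$\mathcal T_\pm=(-1)^{M_\pm}T(r-h,M_\pm),\qquad \mathcal{CS}_\pm=Q(r-h,M_\pm).$$
The set $\mathcal H_\pm^\Delta$ consists of the triples with $M_\pm/P<(r-h)/r$. The set $\mathcal H^\nabla_\pm$ consists of those with the opposite inequality.

**Corollary 4.** We have
$$\hat\tau_n=\frac{(-1)^{p+1}n^{3/2}}{2\pi}\big(A(n)+B(n)n^{-1/2}+O(n^{-1})\big),$$
where
$$A(n)=\frac14E\Big(\frac{n+1}4\Big)\sum_\pm\Bigg(\sum_{\substack{\mathcal H_\pm^\Delta\\ h\text{ odd}}}-\sum_{\substack{\mathcal H_\pm^\nabla\\ h\text{ even}}}\Bigg)\mathcal T_\pm\,E(n\,\mathcal{CS}_\pm),$$
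$$B(n)=\frac i2(-1)^{a+b+ab}E\Big(\frac{n(1-p)}4\Big)\sum_{0<l<p/2}T_l\,E\Big(-\frac{nl^2}p\Big).$$
With $m=P-M_\pm$, the coefficients satisfy
$$\mathcal T_\pm^{-2}=|\mathrm{Tor}(\rho_{h,m})|,\qquad \mathcal{CS}_\pm\equiv\mathrm{CS}(\rho_{h,m})-\frac p4\pmod{\mathbb Z}.\tag{13}$$
If $p$ is even, they also satisfy
$$\mathcal T_\pm^{-2}=|\mathrm{Tor}(\tilde\rho_{r-h,a-k,b-l})|,\qquad \mathcal{CS}_\pm\equiv\mathrm{CS}(\tilde\rho_{r-h,a-k,b-l})\pmod{\mathbb Z}.\tag{14}$$

*Proof.* We first show that $(\pm,h,k,l)\mapsto(h,m)$ is a bijection from $\{\pm\}\times\mathcal H$ to $\mathcal D$. Fix $h$, and let $U$ be the set of integers in $(0,P)$ divisible by neither $a$ nor $b$. Since $b$ is odd, $\pm l$ runs once through the nonzero residues modulo $b$. So $\Gamma_\pm$ runs once through the elements of $U$ whose least residue modulo $a$ has the parity of $h$.

- If $a$ is even, these are the elements of $U$ with the parity of $h$, and $m=P-\Gamma_\pm$ permutes them.
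- If $a$ is odd, they include exactly one member of each pair $\{\Gamma,P-\Gamma\}\subset U$, and $m$ is the member of that pair with the parity of $h$.

This proves the bijection. Under it, $\mathcal H_\pm^\Delta$ corresponds to $h/r<m/P$. Directly from the definitions,
$$\mathcal T_\pm=-(-1)^mT(h,m),\qquad \mathcal{CS}_\pm=Q(h,m)+\frac{h+m}2-\frac p4.$$
Hence $\mathcal T_\pm E(n\,\mathcal{CS}_\pm)=-E(-np/4)\,Z(h,m)$, and
$$A(n)=\frac14E\Big(\frac{n+1-np}4\Big)\mathcal A_n,\qquad B(n)=-\frac{\sqrt i}2E\Big(\frac{n+1-np}4\Big)\mathcal B_n.$$
Theorem 1 now gives the expansion and (13).

If $p$ is even, then $a,b,r$ are odd and $(r-h,M_\pm)\in\mathcal D$. Comparing residues modulo $a$, $b$ and $2$ shows that, up to signs, $M_\pm$ is congruent to $a-k$ modulo $2a$ and to $b-l$ modulo $2b$. So $\rho_{r-h,M_\pm}$ has the traces that define $\tilde\rho_{r-h,a-k,b-l}$, and Theorem 1(ii) gives (14). ∎

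**The three corrections.** Corollary 4 differs from the statement printed in [MT] in three places, and each change is necessary.

1. The printed constant in $A(n)$ is $2$, although the derivation in [MT] also gives $\frac14$. For $(a,b,p)=(2,3,11)$ we have $\mathcal A_n=-Z(1,5)-Z(3,5)$. The two terms have distinct constant moduli, so $|\mathcal A_n|$ is bounded below and the constant $2$ cannot hold.

2. The printed range in $B(n)$ is $0<l<(p-1)/2$. For odd $p$ this omits the nonzero term $l=(p-1)/2$, which the derivation in [MT] includes.

3. The printed theorem asserts (14) for all $p$, with the congruence modulo $2\mathbb Z$. But CS is defined only modulo $\mathbb Z$. Moreover, for odd $p$ the triple $(r-h,a-k,b-l)$ has mixed parity and labels no representation. Formula (13) holds for every $p$, and its shift $-p/4$ accounts for the same factor $E(-np/4)$ that appears in $B(n)$.
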